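\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Modification Stability\\[1ex] of Strongly Gauduchon Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici proved that the existence of a {\it strongly Gauduchon} metric on a compact complex manifold is invariant under modifications. We give a short proof of this theorem. A metric on the modified manifold is written down directly, by means of cut-off functions and Poincar\'e duality, with no use of currents or of the structure of the exceptional set. The converse needs only the Hahn--Banach theorem and the inverse image of one potential.}

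\vspace{2ex}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. Following Popovici [Pop09], a Hermitian metric $\omega$ on $X$ is called {\it strongly Gauduchon} (or {\it sG}) if $\partial\omega^{n-1}$ is $\bar\partial$-exact, and $X$ is called an {\it sG manifold} if it has such a metric. Every metric on a curve is sG, so we assume $n\geq 2$. Forms are $C^\infty$ unless otherwise stated.

For a real $(2n-2)$-form $\Phi$, we write $\Phi\geq 0$ (resp. $\Phi>0$) at a point if, at that point,
$$\Phi\wedge i\xi\wedge\bar\xi\geq 0\quad(\mbox{resp. }>0)\qquad\mbox{for every } (1,0)\mbox{-covector }\xi\neq 0.$$
This is a condition on the $(n-1,n-1)$-component of $\Phi$ alone. By compactness, if $\Phi>0$ on $X$ and $\Gamma$ is any real $(2n-2)$-form, then $C\Phi-\Gamma>0$ for all large constants $C$. We shall work with the following reformulation of the sG property, taken from [Pop09].

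\begin{Lem}\label{Lem:form} The manifold $X$ is sG if and only if it carries a real $(2n-2)$-form $\Omega>0$ with $d\Omega=0$.
\end{Lem}

\noindent{\it Proof.} A real $(2n-2)$-form is a sum $\Omega=A+P+\overline{A}$, with $A$ of type $(n,n-2)$ and $P$ real of type $(n-1,n-1)$. It is closed exactly when $\partial P=-\bar\partial A$. So it suffices to know that $\omega\mapsto\omega^{n-1}$ is a bijection from Hermitian metrics onto $(n-1,n-1)$-forms $P>0$, as observed by Michelsohn [Mic82]. In coordinates, and up to a transposition and a positive constant, this map is $H\mapsto(\det H)\,H^{-1}$ on positive-definite Hermitian matrices. It has the smooth inverse $M\mapsto(\det M)^{1/(n-1)}M^{-1}$. \hfill$\Box$

\vspace{2ex}

The purpose of this note is to give a simpler proof of the main result of [Pop10], which is the sG counterpart of the theorem of Alessandrini and Bassanelli on balanced manifolds [AB95].

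\begin{The}\label{The:main} {\rm (Popovici)} For every modification $\mu:\widetilde X\to X$ between compact complex manifolds, $X$ is {\bf strongly Gauduchon} if and only if $\widetilde X$ is.
\end{The}

The earlier proofs known to us pass from $X$ to $\widetilde X$ by contradiction, in three stages. Duality produces an exact positive current on $\widetilde X$. A support theorem turns this current into a combination of exceptional divisors. Finally, such a combination is shown not to be exact. The last stage rests in [Pop10] on exact homology sequences of Grauert and Riemenschneider, and in Alessandrini's proof [Ale15, Theorem 4.1 and Proposition 4.2] on the invariance of $H^{0,1}_{\bar\partial}$ under modifications. The recent work of Fu and Xia [FX26] on resolutions of balanced spaces follows the same pattern and ends with the negativity lemma.

None of the three stages occurs here. Given $\Omega$ on $X$ as in Lemma \ref{Lem:form}, the required form on $\widetilde X$ is
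$$\widetilde\Omega=\Theta+\mu^\star(C\Omega-\Gamma),$$
where $\Theta\geq 0$ is positive and closed near the exceptional set, and $\mu^\star d\Gamma=d\Theta$. The point is that such a $\Theta$ exists for {\it any} compact nowhere dense analytic set and can be made from cut-off functions (Lemma \ref{Lem:Theta}). The closest precedent is [Ale15, Proposition 4.5], which concerns $(p,p)$-forms with $p<n-1$. There the existence of a form with similar properties is a hypothesis, its differential is descended to $X$ as it is below, and the conclusion is reached through currents. The construction of $\Theta$ adapts two familiar devices: Lelong's choice of coordinates in which all the coordinate projections are finite on a given analytic germ (see [Dem, Chapter III, \S 2]), and the production of closed positive forms by averaging parallel discs, as in [DNS08].

To pass from $\widetilde X$ to $X$ we keep the plan of [Pop10], which is to pull back an exact positive current. The current comes from the separation argument of Sullivan [Sul76] and Harvey and Lawson [HL83], which we include, in the version with an open cone used for instance in [OV24]. In [Pop10] the exactness of the inverse image is obtained from Demailly's regularisation theorem and a convergence argument for inverse images. Both can be dropped, because exactness is visible on the usual formula for the inverse image in terms of a global potential [Bou02, \S 2.2.3]. No new idea is claimed for this half.

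\section{Proof of Theorem \ref{The:main}}

By the definition of a modification, there are nowhere dense analytic subsets $S\subset X$ and $E=\mu^{-1}(S)\subset\widetilde X$ such that $\mu$ maps $\widetilde X\setminus E$ biholomorphically onto $X\setminus S$. We need nothing more about them. Since $S$ and $E$ have measure zero,
\begin{equation}\label{eqn:change}
\int_X\tau=\int_{\widetilde X}\mu^\star\tau\qquad\mbox{for every integrable $2n$-form $\tau$ on $X$.}
\end{equation}
We also use Poincar\'e duality in the following form.

\vspace{1ex}

\noindent(PD)\, {\it A real form $\alpha$ on $X$ is $d$-exact if $\int_X\alpha\wedge\theta=0$ for every closed real form $\theta$ of complementary degree.}

\vspace{1ex}

\noindent(Such an $\alpha$ is automatically closed, as one sees by taking $\theta$ exact.) We treat the two implications of Theorem \ref{The:main} in turn.

\begin{The}\label{The:up} If $X$ is {\bf strongly Gauduchon}, then so is $\widetilde X$.
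\end{The}

The proof rests on a lemma that does not involve $\mu$.

\begin{Lem}\label{Lem:Theta} There is a real $(n-1,n-1)$-form $\Theta\geq 0$ on $\widetilde X$ such that $\Theta>0$ at every point of $E$ and $\Supp(d\Theta)\cap E=\emptyset$.
\end{Lem}

\noindent{\it Proof.} Fix $x\in E$ and a coordinate ball centred at $x$. As $E$ is nowhere dense, the ball contains $n$ linearly independent points outside $E$. The complex line joining $x$ to any one of them cuts the ball in a disc not contained in $E$, and this disc meets $E$ in a discrete set. Taking these lines as axes and shrinking, we get a chart $(U;z_1,\dots,z_n)$ centred at $x$ in which each axis meets $E$ only at $x$. Let $p_j:U\to\C^{n-1}$ be the projection that omits $z_j$, so that $p_j^{-1}(0)$ is the $j$-th axis.

Choose $\chi\in C^\infty_c(U)$ with $\chi\geq 0$ and $\chi=1$ near $x$. The compact set $K=E\cap\Supp(d\chi)$ meets no axis, so $0\notin p_j(K)$ for all $j$. We can therefore choose a smooth function $\rho\geq 0$ on $\C^{n-1}$ with $\rho(0)>0$ whose support is disjoint from all the compact sets $p_j(K)$. With $dV_m=\bigwedge_{k=1}^m i\,dz_k\wedge d\bar z_k$ denoting the volume form of $\C^m$, set
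$$\Theta_x=\chi\sum_{j=1}^n p_j^\star(\rho\,dV_{n-1}),$$
extended by zero outside $U$. For $\xi=\sum\xi_j\,dz_j$ we have
$$\Theta_x\wedge i\xi\wedge\bar\xi=\chi\sum_{j=1}^n(\rho\circ p_j)\,|\xi_j|^2\,dV_n.$$
Hence $\Theta_x\geq 0$ everywhere and $\Theta_x>0$ near $x$. The form $\rho\,dV_{n-1}$ has top degree on $\C^{n-1}$, so it is closed and
$$d\Theta_x=d\chi\wedge\sum_{j=1}^n p_j^\star(\rho\,dV_{n-1}).$$
A point of $E\cap\Supp(d\Theta_x)$ would thus lie in $K$ and be sent into $\Supp\rho$ by some $p_j$, which the choice of $\rho$ excludes. Since $E$ is compact, a finite sum of the forms $\Theta_x$ has the required properties. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:up}.} Take $\Omega$ on $X$ as in Lemma \ref{Lem:form} and $\Theta$ as in Lemma \ref{Lem:Theta}. The form $d\Theta$ has compact support in $\widetilde X\setminus E\simeq X\setminus S$, so $d\Theta=\mu^\star\beta$ for a smooth real form $\beta$ on $X$. For every closed $1$-form $\theta$ on $X$, (\ref{eqn:change}) and Stokes' theorem give
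$$\int_X\beta\wedge\theta=\int_{\widetilde X}d\Theta\wedge\mu^\star\theta=0.$$
By (PD), $\beta=d\Gamma$ for a real $(2n-2)$-form $\Gamma$ on $X$. Choose $C$ with $C\Omega-\Gamma>0$ on $X$ and put
$$\widetilde\Omega=\Theta+\mu^\star(C\Omega-\Gamma).$$
Then $d\widetilde\Omega=d\Theta-\mu^\star\beta=0$. The second summand is $>0$ outside $E$, hence $\geq 0$ everywhere by continuity. The first is $\geq 0$ everywhere and $>0$ on $E$. Therefore $\widetilde\Omega>0$ on $\widetilde X$, and Lemma \ref{Lem:form} shows that $\widetilde X$ is sG. \hfill$\Box$

\vspace{2ex}

For the converse we recall the basic properties of plurisubharmonic (psh) functions [Dem, Chapter I, \S 5 and Chapter III, \S 1]. A closed positive $(1,1)$-current is locally of the form $\ddb u$ with $u$ psh, and two such potentials differ by a smooth function. The composite of a psh function with a holomorphic map is psh. A psh function $u$ that is not identically $-\infty$ on any component of its domain is locally integrable and satisfies $\ddb u\geq 0$.

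\begin{The}\label{The:down} If $\widetilde X$ is {\bf strongly Gauduchon}, then so is $X$.
\end{The}

\noindent{\it Proof.} Take $\widetilde\Omega$ on $\widetilde X$ as in Lemma \ref{Lem:form}, and suppose that $X$ is not sG. In the Fr\'echet space of real $(2n-2)$-forms on $X$, the non-empty open convex cone $\{\Phi>0\}$ then misses the subspace of closed forms. By the Hahn--Banach theorem, there is a real $2$-current $T$ that vanishes on closed forms and satisfies $\langle T,\Phi\rangle>0$ whenever $\Phi>0$. It vanishes on exact forms, so it is closed. By continuity, $\langle T,\Phi\rangle\geq 0$ whenever $\Phi\geq 0$. Applying this to $\pm\Phi$ when $\Phi$ has no $(n-1,n-1)$-component, we see that $T$ is a positive current of type $(1,1)$.

Cover $X$ by finitely many open sets $U_k$ on which $T=\ddb u_k$ with $u_k$ psh, and put $\varphi=\sum\chi_ku_k$ for a subordinate partition of unity $(\chi_k)$. On $U_k$, the function $\varphi-u_k=\sum_l\chi_l(u_l-u_k)$ is smooth. Hence
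$$T=\alpha+\ddb\varphi$$
for a smooth real form $\alpha$, equal to $\ddb(u_k-\varphi)$ on $U_k$. Both $T$ and $\ddb\varphi$ vanish on closed forms, so $\alpha$ is $d$-exact by (PD).

The psh functions $u_k\circ\mu$ are finite almost everywhere, hence locally integrable. So $\varphi\circ\mu$ is integrable and we may define
$$\widetilde T=\mu^\star\alpha+\ddb(\varphi\circ\mu).$$
This current is $d$-exact because both of its terms are. It is positive because it equals $\ddb(u_k\circ\mu)$ on $\mu^{-1}(U_k)$. Now fix a form $\Phi>0$ on $X$ and a constant $C$ with $C\widetilde\Omega-\mu^\star\Phi>0$. Using (\ref{eqn:change}), then the positivity of $\widetilde T$, and finally its exactness, we get
$$0<\langle T,\Phi\rangle=\int_X\big(\alpha\wedge\Phi+\varphi\,\ddb\Phi\big)=\langle\widetilde T,\mu^\star\Phi\rangle\leq C\,\langle\widetilde T,\widetilde\Omega\rangle=0.$$
This contradiction proves Theorem \ref{The:down}, and with it Theorem \ref{The:main}. \hfill$\Box$

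\vspace{4ex}

\noindent{\bf References.}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

[AB95]\, L. Alessandrini, G. Bassanelli --- {\it Modifications of Compact Balanced Manifolds} --- C. R. Acad. Sci. Paris, S\'erie I, {\bf 320} (1995), 1517--1522.

[Ale15]\, L. Alessandrini --- {\it Proper Modifications of Generalized $p$-K\"ahler Manifolds} --- arXiv:1503.08603.

[Bou02]\, S. Boucksom --- {\it Higher Dimensional Zariski Decompositions} --- arXiv:math/0204336.

[Dem]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble.

[DNS08]\, T.-C. Dinh, V.-A. Nguyen, N. Sibony --- {\it Dynamics of Horizontal-like Maps in Higher Dimension} --- Adv. Math. {\bf 219} (2008); arXiv:0710.4007.

[FX26]\, J. Fu, W. Xia --- {\it Resolutions of Compact Balanced Spaces} --- arXiv:2610.21728.

[HL83]\, R. Harvey, H. B. Lawson --- {\it An Intrinsic Characterization of K\"ahler Manifolds} --- Invent. Math. {\bf 74} (1983), 169--198.

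[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261--295.

[OV24]\, L. Ornea, M. Verbitsky --- {\it The Lee--Gauduchon Cone on Complex Manifolds} --- arXiv:2411.05595.

[Pop09]\, D. Popovici --- {\it Limits of Projective Manifolds under Holomorphic Deformations} --- arXiv:0910.2032v1.

[Pop10]\, D. Popovici --- {\it Stability of Strongly Gauduchon Manifolds under Modifications} --- arXiv:1009.5408.

[Sul76]\, D. Sullivan --- {\it Cycles for the Dynamical Study of Foliated Manifolds and Complex Manifolds} --- Invent. Math. {\bf 36} (1976), 225--255.

\endgroup

\end{document}
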